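\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{claim}[theo]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title{The critical probabilities and connective constants of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sufficiently small positive number is the critical
probability of bond percolation on some Cayley graph. The same holds for
site percolation, and every sufficiently large number is the connective
constant of a Cayley graph. For each $d\geq 4$, the values of each of these
parameters on $d$-regular Cayley graphs contain an interval, one of whose
ends is the value for the $d$-regular tree. For $d\geq 5$ the three
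parameters can be prescribed simultaneously in an open subset of
$\mathbb{R}^3$. This strengthens results of Martineau and of Kassabov and
Pak, who obtained continuum many values. The proofs adapt the interpolation
method that Alon and Wei used for the eigenvalues of regular graphs.
\end{abstract}

\section{Introduction}

For an infinite Cayley graph $G$, let $p_b(G)$ and $p_s(G)$ denote the
critical probabilities of Bernoulli bond and site percolation on $G$. The
connective constant $\mu(G)$ is the limit of the $n$-th root of the number
of self-avoiding walks of length $n$ from a given vertex. Put
$p_w(G)=1/\mu(G)$, and call $p_w,p_b,p_s$ the \emph{critical values} of $G$.
If $G$ is $d$-regular then
$$
\frac{1}{d-1}\leq p_w(G)\leq p_b(G)\leq p_s(G),
$$
with equality throughout for the $d$-regular tree $T_d$. Which real numbers
are critical values of Cayley graphs?

Some numbers are excluded, as Panagiotis and Severo \cite{PS} showed that
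the critical probabilities avoid an interval $(1-\eps,1)$. In the other
direction, Martineau \cite{Ma} proved that the set of connective constants
contains a Cantor set. Kassabov and Pak \cite{KP} constructed groups with
continuum many values of several monotone parameters, the critical
probabilities among them. To the best of our knowledge, it has been open
whether any of the three sets of critical values contains an interval, or is
even dense in one. Our first result shows that each of them contains an
interval, already for graphs of a given degree.

\begin{theo}\label{t11}
For every $d\geq 4$ there is a $\delta>0$ so that for every
$*\in\{w,b,s\}$ and every $x\in[\frac1{d-1},\frac1{d-1}+\delta]$ there is a
$d$-regular Cayley graph $G$ with $p_*(G)=x$.
\end{theo}

The value $x$ is attained exactly. For all but countably many $x$ this
requires a group that is not finitely presented. If the degree is allowed
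to vary, then there are no gaps at all near $0$.

\begin{theo}\label{t12}
There is an absolute constant $x_0>0$ so that for every $*\in\{w,b,s\}$ and
every $x\in(0,x_0]$ there is a Cayley graph $G$ with $p_*(G)=x$. In
particular, every real number $\mu\geq 1/x_0$ is the connective constant of
a Cayley graph.
\end{theo}

One can also ask for the three values together. The next theorem shows that
none of them is a function of the other two and the degree.

\begin{theo}\label{t13}
For every $d\geq 5$, the set of all vectors $(p_w(G),p_b(G),p_s(G))$, where
$G$ is an infinite $d$-regular Cayley graph, has nonempty interior in
$\mathbb{R}^3$.
\end{theo}

Our proof of Theorem \ref{t11} does not cover cubic graphs, though we expect
that they behave in the same way.

\begin{conj}\label{c14}
The assertion of Theorem \ref{t11} holds for $d=3$.
\end{conj}

The method comes from the work of Alon and Wei \cite{AW} on the limit points
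of the second eigenvalue of reg ular graphs. They move from one graph to
another by a long sequence of local changes, use large girth to show that
each change has little effect, and stop near the target value. They also
tune gadgets in this way and attach them to a background whose contribution
is known. We follow both steps. Here a change is the addition of a long
relator to a group presentation, and gadgets are attached by a free product.

There is a new difficulty. To keep the graph transitive, a change has to be
made at all vertices at once, so its effect cannot be diluted by enlarging
the graph. We therefore use changes of arbitrarily small sizes, and estimate
their effects from both sides precisely enough to show that each one is
outweighed by the smaller ones together. This is the classical condition of
Kakeya \cite{Ka} under which the subsums of a series fill an interval.
Strict inequalities for critical values under coverings were proved in
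\cite{GL} and \cite{MS}, but we need quantitative versions. Infinite families
of independent small cancellation relators have been used before to produce
continuum many groups, see, e.g., \cite{Bo}.

Section 2 contains the basic estimates and the proof of Theorem \ref{t11}.
Theorem \ref{t12} is proved in Section 3 and Theorem \ref{t13} in Section 4.
We close in Section 5 with a few remarks.

\section{Proofs of the basic results}

\subsection{Free products}

All Cayley graphs here are simple, connected and locally finite, and $o$
denotes the identity vertex. A \emph{cycle} has no repeated vertices, and
$|c|$ is the length of a cycle, walk or word $c$.

Fix one of the three models $w,b,s$ and a number $x\in(0,1)$. In model $w$,
let $\tau(u,v)$ be the sum of the weights $x^{|\gamma|}$ of all
self-avoiding walks $\gamma$ from $u$ to $v$. In model $b$, let it be the
probability that $u$ and $v$ are connected in bond percolation with
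parameter $x$. In model $s$, let it be the same probability in site
percolation, conditioned on $u$ being open. Put
$$
\chi(G)=\chi(G,x)=\sum_v\tau(o,v),\qquad
\varphi(G)=\varphi(G,x)=1-\frac1{\chi(G)}.
$$
For every infinite Cayley graph, $p_*(G)=\sup\{x:\chi(G,x)<\infty\}$. In
model $w$ this is the definition. In models $b$ and $s$ it is the sharpness
of the phase transition, see \cite{AV}.

By the union bound, $\chi$ is largest in model $w$. Thus if $G$ is
$D$-regular and $(D-1)x<1$, then in all three models
\begin{equation}\label{eZ}
1\leq\chi(G)\leq Z:=1+\frac{Dx}{1-(D-1)x}.
\end{equation}
In this range $\chi$ is continuous in $x$, since the total weight of the
long self-avoiding walks tends to $0$ locally uniformly. In all three models
$\varphi(K_2)=x/(1+x)$, and $\varphi(T_3)=3x/(1+x)$ for $x<1/2$.

The \emph{free product} of Cayley graphs is the Cayley graph of the free
product of the groups, with the union of the generating sets. The next
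formula appears in \cite{Ko} for bond percolation and in \cite{GM} for
self-avoiding walks. We include the short proof.

\begin{lemma}\label{lfree}
Let $G$ be the free product of nontrivial Cayley graphs $G_1,\ldots,G_k$.
If all the numbers $\chi(G_i,x)$ are finite and $\sum_i\varphi(G_i,x)=1$,
then $p_*(G)=x$.
\end{lemma}

\begin{proof}
Let $g=g_1\cdots g_n$ be in normal form. The intermediate vertices
$g_1\cdots g_j$ separate $o$ from $g$, and between two consecutive ones a
self-avoiding walk stays in one copy of a factor. Hence $\tau(o,g)$ is the
product of the numbers $\tau(o,g_j)$, computed in the factors. Therefore
$\chi(G)$ is the sum of $\prod_j(\chi(G_{i_j})-1)$ over all finite
sequences of indices with no two equal consecutive terms. Substituting
$\chi(G_i)-1=\sum_{t\geq1}\varphi(G_i)^t$ gives
$$
\chi(G)=\sum_{n\geq0}\Big(\sum_i\varphi(G_i)\Big)^n .
$$
Each $\varphi(G_i)$ is strictly increasing in the parameter. So this series
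diverges at $x$ and converges at every smaller parameter.
\end{proof}

\subsection{The effect of a covering}

Consider a surjective homomorphism of groups which maps a generating set
bijectively onto a generating set. It induces a covering $G\to G'$ of Cayley
graphs. Call a cycle or a closed walk of $G'$ \emph{new} if its lifts to $G$
are not closed. This property does not depend on the starting point or the
direction, and it is invariant under translations. Put
$$
W(x)=\sum_c|c|\,x^{|c|},
$$
where the sum is over all new cycles through $o$. Let $P$ be the probability
that some new cycle through $o$ is open. In models $w$ and $b$ this refers to
bond percolation with parameter $x$, and in model $s$ to unconditioned site
percolation. The following lemma is a quantitative form of the coupling of
Benjamini and Schramm \cite{BS}.

\begin{lemma}\label{lcover}
Suppose that $G$ and $G'$ are $D$-regular and $(D-1)x<1$. In models $w$ and
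$b$,
$$
P\leq\chi(G)-\chi(G')\leq 2Z^2W(x).
$$
In model $s$ the same holds with the upper bound $2Z^2W(x)/x$.
\end{lemma}

\begin{proof}
\emph{Model $w$.} Self-avoiding walks of $G'$ lift to self-avoiding walks of
$G$. So the difference is the total weight of the self-avoiding walks from
$o$ in $G$ whose projections are not self-avoiding. The lift of a new cycle
through $o$ is such a walk, which gives the lower bound. Conversely, consider
the first time at which the projection of such a walk returns to a visited
vertex. This splits the walk into a self-avoiding walk, the lift of an
oriented new cycle, and another self-avoiding walk. The upper bound follows.

\emph{Model $b$.} We explore the cluster $K'$ of $o$ in $G'$, which is almost
surely finite, and give each discovered vertex $u$ a lift $\tilde u$ in $G$.
Start with $\tilde o=o$. At each step, examine a previously unexamined edge
$uv$ with $u$ discovered, and copy its state to the edge of $G$ that lies
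over it and contains $\tilde u$. If the edge is open and $v$ is undiscovered,
let $\tilde v$ be the other end of the lifted edge, and add $uv$ to the
exploration tree. When no such edges remain, give all other edges of $G$
fresh independent states. No edge of $G$ receives two states, so this is bond
percolation on $G$. The cluster $K$ of $o$ in $G$ contains
$\tilde K=\{\tilde u:u\in K'\}$, and hence
$$
\chi(G)-\chi(G')=\mathbb{E}|K\setminus\tilde K|.
$$

Call an edge $uv$ with both ends in $K'$ \emph{bad} if $\tilde u$ and
$\tilde v$ are not adjacent. Its lifts at $\tilde u$ and at $\tilde v$ both
leave $\tilde K$. One of them carries the state of $uv$ and the other is
fresh. All other edges leaving $\tilde K$ are closed.

If a new cycle through $o$ is open, then one of its edges is bad and open,
so $K\neq\tilde K$. This gives the lower bound.

For the upper bound, note that all edges disjoint from $\tilde K$ are fresh.
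Thus $\mathbb{E}|K\setminus\tilde K|$ is at most $Z$ times the expected
number of open edges leaving $\tilde K$. A bad edge $e$ forms a new cycle $c$
with the exploration tree. The path $c-e$ is open, and so is the tree path
$\gamma$ from $o$ to $c$. For given $\gamma,c,e$ this happens with
probability $x^{|\gamma|+|c|-1}$, and conditioned on this event $e$
contributes at most $2x$ open edges in expectation. Summing over
$\gamma,c,e$ gives at most $2ZW(x)$.

\emph{Model $s$.} Now $o$ is open, and at each step we examine a previously
unexamined neighbor $v$ of a discovered open vertex $u$. Whether or not $v$
is open, let $\tilde v$ be the neighbor of $\tilde u$ that lies over $v$,
copy the state of $v$ to it, and add $uv$ to the tree. All other vertices of
$G$ get fresh states. Define $K',K,\tilde K$ as before. Call an ordered pair
$(u,v)$ of adjacent vertices \emph{bad} if $u\in K'$ and $\tilde u,\tilde v$
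are not adjacent. The neighbor of $\tilde u$ over $v$ is then fresh.

Given that $o$ is open, some new cycle through $o$ is open with probability
$P/x$. In that case there is a bad pair, and the corresponding fresh vertex
is open with probability $x$. This gives the lower bound.

Every vertex of $K\setminus\tilde K$ is joined by an open path of fresh
vertices to the fresh vertex of some bad pair. So each bad pair contributes
at most $xZ$ in expectation. A bad pair $(u,v)$ forms a new cycle $c$ with
the tree. All vertices of $c$ and of the tree path $\gamma$ from $o$ to $c$
are open, except possibly $v$. This event has probability at most
$x^{|\gamma|+|c|-2}$, and $c$ contains $2|c|$ ordered pairs. Hence the
expected number of bad pairs is at most $2ZW(x)/x^2$, as needed.
\end{proof}

\subsection{The relators}

Let $F=\langle a,b,t\mid a^2,b^2,t^2\rangle$, whose Cayley graph is $T_3$.
For $n\geq0$ put $s_n=ta(ba)^n$. For $\omega\in\{0,1\}^j$, where $j\geq1$,
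let $u(\omega)$ be the word obtained by replacing each $0$ by $s_0s_1$ and
each $1$ by $s_1s_0$. Define
$$
r(\omega)=\prod_{i=1}^{50}\big(s_{50j+i}\,u(\omega)\big).
$$
These $2^j$ cyclically reduced words are the \emph{relators of level $j$}.
Each of them has length
$$
\ell_j=5300j+2650 .
$$
Let $\RR_J$ be the set of all relators of levels at least $J$. For
$R\subseteq\RR_1$, let $H_R$ be the Cayley graph of
$F/\langle\langle R\rangle\rangle$ with the generators $a,b,t$. A
\emph{piece} is a word that can be read along the cyclic relators in two
different ways, that is, in different relators, from different positions, or
in different directions.

\begin{claim}\label{cpiece}
Every piece contained in a relator $r$ is shorter than $|r|/12$.
\end{claim}

\begin{proof}
Let $r=r(\omega)$ have level $j$. Each of its $50$ factors has length at most
$106j+102$. A subword of length $3(106j+102)$ therefore contains two
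consecutive factors, followed by a letter $t$. The two long runs of the
letters $a,b$ in these factors determine $j$, the position, and, by their
order, the direction. The word between them determines $\omega$. So this
subword is not a piece, and $3(106j+102)<\ell_j/12$.
\end{proof}

Let $\Theta$ be the graph with two vertices and three parallel edges labeled
$a,b,t$. Since the relators have even length, each of them labels two closed
paths in $\Theta$. Attach a disc along each such path for every $r\in R$. By
the claim, the resulting complex satisfies the small cancellation condition
$C'(1/12)$, and $H_R$ is the $1$-skeleton of its universal cover. We use the
following standard facts. See \cite[Chapter V]{LS}, and \cite{MW} for the
setting of complexes.
\begin{enumerate}
\item[(S1)] Every closed walk of $H_R$ is the boundary of a reduced van Kampen
diagram. This is a simply connected planar complex whose faces are labeled by
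relators in $R$.
\item[(S2)] In a reduced diagram which is neither a point nor a single face,
the total number of spurs and shells is at least two. A \emph{spur} is a
vertex of degree one on the boundary. A \emph{shell} is a face whose boundary
consists of a subpath of the boundary of the diagram and at most three
pieces.
\item[(S3)] A nonempty reduced word that labels a closed walk of $H_R$
contains more than $3/4$ of a cyclic permutation of $r^{\pm1}$, for some
$r\in R$. The relators in $R$ label cycles of $H_R$.
\end{enumerate}
By (S3) and Claim \ref{cpiece}, $H_R$ is a simple cubic graph, and no relator
outside $R$ labels a closed walk in it.

The next lemma shows that the total weight of the cycles created by a relator
is not much larger than the weight of the relator itself. A related use of
diagrams to count closed walks appears in \cite{Ol}.

\begin{lemma}\label{lcount}
For every $\kappa>1$ there is a $J$ so that for all
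$R\subseteq R'\subseteq\RR_J$ and all $0<z\leq0.4$, the covering
$H_R\to H_{R'}$ satisfies
$$
W(z)\leq\sum_{r\in R'\setminus R}(\kappa z)^{|r|}.
$$
\end{lemma}

\begin{proof}
Fix $0<\eps<0.01$ with $(1+\eps)^3\leq\kappa$. A new cycle $c$ bounds a
reduced diagram, which is a topological disc because $c$ has no repeated
vertices. As $c$ is new, some face is labeled by a relator
$r\in R'\setminus R$. Mark this face, and let $r_2,\ldots,r_k$ be the labels
of the other faces. Then
\begin{equation}\label{eiso}
|c|\geq|r|+\frac12\sum_{i=2}^k|r_i|.
\end{equation}
Indeed, this holds for the boundary length of every reduced diagram with a
marked face, by induction. By (S2), unless the diagram is just the marked
face, we can delete a spur or an unmarked shell. Deleting a spur shortens the
boundary. Deleting a shell labeled $r_i$ replaces a boundary path longer than
$3|r_i|/4$ by a path shorter than $|r_i|/4$.

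We now count the diagrams with $k$ faces. Suppress all vertices of degree
two, keeping one vertex if $k=1$. By Euler's formula the resulting planar map
has at most $3k-2$ edges, so its inner faces have at most $6k$ corners in
total. There are at most $12^e$ rooted planar maps with $e$ edges \cite{Tu},
and hence at most $12^{3k}$ possibilities for the rooted map. The diagram is
determined by this map, by the marked face, and by the following data for
each inner face.
\begin{enumerate}
\item Its label $r'$, and which of the $2|r'|$ cyclic permutations of $r'$
and its inverse is read from its first corner.
\item The positions of its other corners. If it has $h$ corners, there are at
most $\binom{|r'|}{h-1}\leq\eps^{-h}(1+\eps)^{|r'|}$ possibilities.
\end{enumerate}
A diagram accounts for at most $|c|$ cycles through $o$. Its contribution to
$W(z)$ is therefore at most $|c|^2z^{|c|}\leq C((1+\eps)z)^{|c|}$, where
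$C=C(\eps)$. Apply (\ref{eiso}), and note that
$(1+\eps)\sqrt{(1+\eps)z}<2/3$. It follows that the diagrams whose marked face
is labeled $r$ contribute at most
$$
2C|r|\big((1+\eps)^2z\big)^{|r|}
\sum_{k\geq1}k\,(12^3\eps^{-6})^k\sigma^{k-1},
\qquad\text{where }\ \sigma=\sum_{j\geq J}2^{j+1}\ell_j(2/3)^{\ell_j}.
$$
As $J$ grows, $\sigma$ tends to $0$, so the series is eventually bounded by a
constant depending only on $\eps$. For large $J$ the whole expression is at
most $((1+\eps)^3z)^{|r|}$. Summing over $r$ completes the proof.
\end{proof}

We shall consider real functions $f$ on the subsets of $\RR_J$ that satisfy,
for given $A,y>0$ and $\kappa>1$,
\begin{equation}\label{estep}
A\sum_{r\in R'\setminus R}(y/\kappa)^{|r|}\ \leq\ f(R)-f(R')\ \leq\
A\sum_{r\in R'\setminus R}(\kappa y)^{|r|}
\qquad\text{for all }R\subseteq R'\subseteq\RR_J .
\end{equation}

\begin{coro}\label{cstep}
For every $\kappa>1$ and $\eta>0$ there is a $J$ so that in each of the three
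models, and for every $x\in[\eta,0.4]$, the function $f(R)=\varphi(H_R,x)$
satisfies (\ref{estep}) with $A=1$ and $y=x$.
\end{coro}

\begin{proof}
Here $Z\leq7$, so $f(R)-f(R')$ is between $1/49$ and $1$ times
$\chi(H_R)-\chi(H_{R'})$. The upper bound follows from Lemma \ref{lcover} and
from Lemma \ref{lcount} applied with $\sqrt\kappa$. For large $J$ the
constant factors are absorbed by $\kappa^{|r|/2}$.

If $R'\setminus R=\{r\}$, then $r$ labels a new cycle through $o$, and so
$P\geq x^{|r|}$. This gives the lower bound for a single relator when $J$ is
large. Adding relators one at a time gives it when $R'\setminus R$ is finite.
The general case follows because $f$ is nonincreasing, by Lemma \ref{lcover}.
\end{proof}

\subsection{Graphs of a given degree}

Put $\kappa_0=2^{1/20000}$. The interpolation is carried out in the following
lemma.

\begin{lemma}\label{lgreedy}
Let $\eta>0$, and let $J$ be sufficiently large in terms of $\eta$. Suppose
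that $f$ satisfies (\ref{estep}) with $\kappa=\kappa_0$, some $A>0$ and some
$y\in[\eta,0.4]$. Then $f$ attains every value in the interval
$[f(\emptyset)-A(\eta/2)^{\ell_J},\,f(\emptyset)]$.
\end{lemma}

\begin{proof}
Put $L_j=A(y/\kappa_0)^{\ell_j}$ and $U_j=A(\kappa_0y)^{\ell_j}$. Then
$\sum_j2^jU_j<\infty$. Since $\ell_j+\ell_{j+1}=10600(j+1)$, for all $j\geq J$
\begin{equation}\label{ekak}
\frac{2^{j+1}L_{j+1}}{U_j}=2^{0.47(j+1)}y^{5300}\geq1 .
\end{equation}

Let $T$ be a number in the given interval. Then
$f(\RR_J)\leq f(\emptyset)-L_J\leq T$. List the relators of $\RR_J$ as
$r_1,r_2,\ldots$ in nondecreasing order of level, and put $R_0=\emptyset$. If
$f(R_{i-1}\cup\{r_i\})\geq T$, put $R_i=R_{i-1}\cup\{r_i\}$. Otherwise
\emph{reject} $r_i$ and put $R_i=R_{i-1}$. Let $R=\bigcup_iR_i$. By
(\ref{estep}) the following hold.
\begin{enumerate}
\item $f(R)=\lim_i f(R_i)\geq T$.
\item If $r_i$ is rejected and has level $j$, then
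$f(R)\leq f(R_{i-1})<T+U_j$.
\end{enumerate}
If infinitely many relators are rejected, these imply $f(R)=T$, since $U_j$
tends to $0$. If none is rejected, then $R=\RR_J$ and again $f(R)=T$.

In the remaining case there is a last rejected relator $r_i$, of some level
$j$. Then $R\setminus R_{i-1}$ contains all relators of level $j+1$. By
(\ref{ekak}),
$$
f(R)\leq f(R_{i-1})-2^{j+1}L_{j+1}<T+U_j-2^{j+1}L_{j+1}\leq T,
$$
which contradicts property 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Apply Corollary \ref{cstep} and Lemma \ref{lgreedy} with $\eta=1/d$. There is
a constant $\beta=\beta(d)>0$ so that in each model and for every
$x\in[1/d,0.4]$, the function $\varphi(H_R,x)$ attains every value in
$[\frac{3x}{1+x}-\beta,\frac{3x}{1+x}]$.

Since $d\geq4$, we can choose $\delta>0$ so that every
$x\in[\frac1{d-1},\frac1{d-1}+\delta]$ satisfies $x\leq0.4$ and
$0\leq\frac{dx}{1+x}-1\leq\beta$. For such an $x$ there is an $R$ with
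$$
\varphi(H_R,x)+(d-3)\frac{x}{1+x}=1 .
$$
The free product of $H_R$ and $d-3$ copies of $K_2$ is a $d$-regular Cayley
graph. By Lemma \ref{lfree} its critical value is $x$.
\end{proof}

\section{All small critical values}

The \emph{blow-up} $G[m]$ of a graph $G$ is obtained by replacing each vertex
by an independent set of size $m$, called its \emph{fiber}, and each edge by
a complete bipartite graph. If $G$ is the Cayley graph of $\Gamma$ with
generating set $S$, then $G[m]$ is the Cayley graph of
$\Gamma\times\mathbb{Z}_m$ with generating set $S\times\mathbb{Z}_m$.

\subsection{Site percolation}

In model $s$, Theorem \ref{t12} follows quickly from Theorem \ref{t11}. The
graph $G[m]$ has an infinite open cluster if and only if the vertices of $G$
whose fibers contain an open vertex form an infinite cluster. Hence
$$
-\log\big(1-p_s(G[m])\big)=-\frac1m\log\big(1-p_s(G)\big).
$$
By Theorem \ref{t11}, the numbers $-\log(1-p_s(G))$ cover some interval
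$[\alpha_1,\alpha_2]$ with $0<\alpha_1<\alpha_2$. For large $m$ consecutive
intervals $[\alpha_1/m,\alpha_2/m]$ overlap, so their union contains all
sufficiently small positive numbers.

\subsection{Bond percolation and self-avoiding walks}

For the rest of this section the model is $w$ or $b$. Adding a free factor
$K_2$ increases the sum in Lemma \ref{lfree} by about $x$, so we have to fill
gaps of this size. We use two gadgets. A blow-up of $H_R$ fills an interval
whose length is a small constant times $x$. A complete graph, grown one
vertex at a time, crosses the whole gap in steps of size $O(x^2)$.

\begin{lemma}\label{lblow}
There are absolute constants $0<y_0\leq0.01$ and $\beta>0$ so that the
following holds. Let $0<x\leq y_0$, $m=\lfloor y_0/x\rfloor$ and
$\varphi_0=\varphi(T_3[m])$. Then $\varphi_0\leq0.03$, and every number in
$[\varphi_0-\beta x,\varphi_0]$ equals $\varphi(H_R[m])$ for some $R$.
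\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(1+\eps)^4\leq\kappa_0$. Choose $y_0\leq0.01$ so that
$1/(1-3(1+\eps)y_0)\leq1+\eps$. Put $y=mx$, so that $y_0/2\leq y\leq y_0$.
The graphs $H_R[m]$ are $3m$-regular, and thus $Z\leq1/(1-3y)\leq2$ and
$\varphi_0\leq3y\leq0.03$.

We show that $f(R)=\varphi(H_R[m])$ satisfies (\ref{estep}) with
$\kappa=\kappa_0$ and $A=1/m$, where $J$ is an absolute constant. As
$1/m\geq x$, the assertion then follows from Lemma \ref{lgreedy} with
$\eta=y_0/2$. We apply Lemma \ref{lcover} to the covering
$H_R[m]\to H_{R'}[m]$.

For the lower bound it suffices, as before, to consider the case
$R'\setminus R=\{r\}$. Follow the cycle of $H_{R'}$ labeled by $r$, starting
at the vertex $o$ of the blow-up. In each of the first $|r|-1$ steps, look
for an open edge from the current vertex to the next fiber. In the last step,
require the edge back to $o$ to be open. The steps involve disjoint sets of
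edges, and if all of them succeed we get an open new cycle. Since
$1-(1-x)^m\geq y(1-y/2)\geq y/(1+\eps)$,
$$
P\geq x\big(1-(1-x)^m\big)^{|r|-1}\geq\frac1m\Big(\frac{y}{1+\eps}\Big)^{|r|}.
$$
For large $J$ this gives the lower bound in (\ref{estep}).

For the upper bound, a new cycle through $o$ in the blow-up projects to a new
closed walk $\gamma$ at $o$ in $H_{R'}$. At most $m^{|\gamma|-1}$ cycles
project to a given $\gamma$. With $y_1=(1+\eps)y$ and an absolute constant
$C$, we thus have
$$
W(x)\leq\frac1m\sum_\gamma|\gamma|\,y^{|\gamma|}
\leq\frac Cm\sum_\gamma y_1^{|\gamma|}.
$$
Erase the loops of $\gamma$ in the order in which they are formed. As
$\gamma$ is new, one of the erased loops is a new cycle $c$. Therefore
$\gamma$ consists of an initial walk, the steps of $c$ with closed walks
inserted between them, and a final walk. The sum of $y_1^{|\gamma'|}$ over
all walks $\gamma'$ from a given vertex of a cubic graph is
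$1/(1-3y_1)\leq1+\eps$. It follows that
$$
\sum_\gamma y_1^{|\gamma|}\leq2(1+\eps)\sum_c\big((1+\eps)y_1\big)^{|c|}
\leq2(1+\eps)\sum_{r\in R'\setminus R}\big((1+\eps)^3y\big)^{|r|}.
$$
Here $c$ ranges over the new cycles through $o$ in $H_{R'}$, and the second
inequality is Lemma \ref{lcount} with $\kappa=1+\eps$. For large $J$ the
constant factors are absorbed by $(1+\eps)^{|r|}$, and the upper bound in
(\ref{estep}) follows.
\end{proof}

The complete graph $K_n$ is a Cayley graph of $\mathbb{Z}_n$. Put
$$
\psi=\frac x{1+x},\qquad \Delta(n)=(n-1)\psi-\varphi(K_n),\qquad
N=\Big\lfloor\frac3{4x}\Big\rfloor .
$$
Thus $\Delta(n)$ is the amount by which the sum in Lemma \ref{lfree} drops
when $n-1$ factors $K_2$ are replaced by one factor $K_n$. Clearly
$\Delta(2)=0$.

\begin{lemma}\label{lclique}
There is an absolute constant $C$ so that for all sufficiently small $x$:
\begin{enumerate}
\item $\Delta(n+1)\leq\Delta(n)+Cx^2$ for all $2\leq n<N$.
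\item $\Delta(N)\geq2x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_n=\chi(K_n)$, with $\chi_1=1$. For $n\leq N$ we have
$\chi_n\leq4$. Obtain $K_{n+1}$ from $K_n$ by adding a vertex $v$, where
$n<N$. In model $b$, let $Y$ be the size of the cluster of $o$ in $K_n$. This
cluster grows exactly when $v$ is joined to it by an open edge. In model $w$,
split each walk that visits $v$ at that vertex. This gives, respectively,
\begin{equation}\label{erec}
\chi_{n+1}-\chi_n=\mathbb{E}\big[(1-(1-x)^Y)\,\chi_{n+1-Y}\big],\qquad
\chi_{n+1}-\chi_n=x\sum_\gamma x^{|\gamma|}\chi_{n-|\gamma|},
\end{equation}
where $\gamma$ ranges over the self-avoiding walks from $o$ in $K_n$.

In both cases $0\leq\chi_{n+1}-\chi_n\leq x\chi_n\chi_{n+1}\leq16x$. Hence
$\chi_{n+1-i}\geq\chi_{n+1}-16xi$ for $0\leq i\leq n$. Substitute this in
(\ref{erec}), and use $1-(1-x)^Y\geq xY-x^2Y^2/2$. The second moment of $Y$
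is bounded, since $Y$ is dominated by the total size of a branching process
whose offspring distribution is binomial with mean at most $3/4$. Similarly,
$\sum_\gamma(|\gamma|+1)x^{|\gamma|}\leq16$. In both models we get
$$
\chi_{n+1}-\chi_n\geq x\chi_n\chi_{n+1}-Cx^2.
$$
Dividing by $\chi_n\chi_{n+1}\geq1$ gives
$\varphi(K_{n+1})-\varphi(K_n)\geq x-Cx^2\geq\psi-Cx^2$. This proves the
first part.

For the second part put $y=(N-1)x=3/4-O(x)$. The number of self-avoiding
walks of length $k$ from $o$ in $K_N$ is at most
$(N-1)^k\exp(-\binom k2/(N-1))$. Since $e^{-u}\leq1-u+u^2/2$ for $u\geq0$,
and $\sum_k\binom k2y^k=y^2/(1-y)^3$, in both models
$$
\chi_N\leq\frac1{1-y}-\frac{xy}{(1-y)^3}+O(x^2).
$$
Therefore $\varphi(K_N)\leq y-xy/(1-y)+O(x^2)=y-3x+O(x^2)$. On the other
hand, $(N-1)\psi=y-3x/4+O(x^2)$. Thus $\Delta(N)\geq9x/4-O(x^2)\geq2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
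It remains to treat models $w$ and $b$. Let $x$ be small enough for both
lemmas, and so that $Cx^2\leq\beta x$. Let $k$ be the smallest integer with
$k\psi+\varphi_0\geq1$, and put $\xi=k\psi+\varphi_0-1$. Then
$0\leq\xi<\psi<x$.

Let $n\geq2$ be the smallest integer with $\Delta(n+1)>\xi$. By Lemma
\ref{lclique} it exists, $n<N$, and $0\leq\xi-\Delta(n)\leq\beta x$. By Lemma
\ref{lblow} there is an $R$ with $\varphi(H_R[m])=\varphi_0-\xi+\Delta(n)$.
Hence
$$
\varphi(H_R[m])+\varphi(K_n)+(k-n+1)\psi=1 .
$$
Here $k-n+1>0$, because $k\psi\geq0.97$ and $(n-1)\psi\leq3/4$. By Lemma
\ref{lfree}, the free product of $H_R[m]$, $K_n$ and $k-n+1$ copies of $K_2$
has critical value $x$.
\end{proof}

\section{The three critical values together}

Every relator affects all three critical values, so they cannot be tuned one
after the other. However, when the three values are distinct, the effects of
a relator on them decay with its length at different rates. We use this to
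form three batches of relators at each scale, so that each batch dominates
the other two in one of the models.

\begin{proof}[Proof of Theorem \ref{t13}]
Number the models $w,b,s$ by $k=1,2,3$. Let $G_R$ be the free product of
$H_R$, $K_3$ and $d-5$ copies of $K_2$. This is a $d$-regular Cayley graph.
For $0<x\leq0.4$ put
$$
e_k(R,x)=\varphi(H_R,x)+\varphi(K_3,x)+(d-5)\frac x{1+x}-1,
$$
computed in model $k$. This function is continuous and strictly increasing in
$x$. By Lemma \ref{lfree}, it suffices to find a nonempty open set of vectors
$(x_1,x_2,x_3)$ for each of which some $R$ satisfies $e_k(R,x_k)=0$ for
$k=1,2,3$.

The values of $\chi(K_3)$ in the three models are
$$
1+2x+2x^2\ >\ 1+2x+2x^2-2x^3\ >\ 1+2x .
$$
Also $e_3(\emptyset,0.3)>0$. Hence the zeros $z_k$ of the functions
$e_k(\emptyset,\cdot)$ satisfy $0<z_1<z_2<z_3<0.3$. Put
$v_k=5300\log_2(1/z_k)$. These are three distinct numbers larger than $1$.
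Fix $\alpha>0$ with $\alpha v_k^2<1/4$ for all $k$, and define
$$
\theta_k=\frac12-v_k+\frac{\alpha v_k^2}2<0,\qquad
\rho=\min\Big\{\frac38,\ \min_{i\neq k}\frac{\alpha(v_i-v_k)^2}2\Big\}>0 .
$$
Apply Corollary \ref{cstep} with $\kappa$ close to $1$. It gives open
intervals $I_k\ni z_k$ and a number $J$ with the following property. If
$x\in I_k$, then adding a relator of level $j\geq J$ to any subset of $\RR_J$
that does not contain it decreases $e_k$ by an amount between
$2^{-(v_k+0.1\rho)j}$ and $2^{-(v_k-0.1\rho)j}$.

Let $n_0$ be large. For $n\geq n_0$ and $i\in\{1,2,3\}$ choose a batch
$B(n,i)$ of $2M(n,i)$ relators of level $\lfloor(1-\alpha v_i)n\rfloor$, where
$$
M(n,i)=\big\lfloor2^{(1-\alpha v_i^2)n/2}\big\rfloor .
$$
The batches can be chosen pairwise disjoint. Indeed, this level is at least
$3n/4-1$, each level is used by at most six batches, and
$M(n,i)\leq2^{n/2}$. Let $R^0$ consist of half of each batch. Starting from
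$R^0$, we can thus add up to $M(n,i)$ members of $B(n,i)$, or remove up to
$M(n,i)$ of them. Call each addition or removal a \emph{move}. We have
$$
\frac{1-\alpha v_i^2}2-v_k(1-\alpha v_i)=\theta_k-\frac{\alpha(v_i-v_k)^2}2
\qquad\text{and}\qquad -v_k(1-\alpha v_k)\leq\theta_k-\frac38 .
$$
If $n_0$ is large, these imply the following for all $n\geq n_0$ and
$x\in I_k$.
\begin{enumerate}
\item Any $M(n,k)$ moves of the same type in $B(n,k)$ change $e_k$ by at
least $2^{(\theta_k-0.2\rho)n}$.
\item A single move in $B(n,k)$ changes $e_k$ by at most
$2^{(\theta_k-0.8\rho)n}$. The same bound holds for the total effect of up to
$M(n,i)$ moves in $B(n,i)$, where $i\neq k$.
\end{enumerate}

By Corollary \ref{cstep}, $e_k(R^0,\cdot)$ tends to $e_k(\emptyset,\cdot)$ as
$n_0$ grows. We may therefore assume that $e_k(R^0,\cdot)$ has a zero in
$I_k$. Fix $n_0$. The vectors $(x_1,x_2,x_3)\in I_1\times I_2\times I_3$ that
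satisfy
$$
|e_k(R^0,x_k)|<2^{(\theta_k-\rho/2)n_0}\qquad(k=1,2,3)
$$
form a nonempty open set. Fix such a vector, and write $e_k$ for the value of
$e_k(\cdot,x_k)$ at the current set of relators.

We modify $R^0$ in stages $n=n_0,n_0+1,\ldots$, keeping
$|e_k|\leq2^{(\theta_k-\rho/2)n}$ for all $k$ at the beginning of stage $n$.
In stage $n$, for $k=1,2,3$ in turn, make moves in $B(n,k)$ until $e_k$
vanishes or changes sign. We add relators if $e_k$ is positive and remove
them if it is negative. By property 2, when the turn of $k$ comes,
$$
|e_k|\leq2^{(\theta_k-\rho/2)n}+2\cdot2^{(\theta_k-0.8\rho)n}
<2^{(\theta_k-0.2\rho)n}.
$$
So by property 1 the batch is large enough. By property 2 again, at the end
of the stage
$$
|e_k|\leq3\cdot2^{(\theta_k-0.8\rho)n}\leq2^{(\theta_k-\rho/2)(n+1)},
$$
as required.

Each relator is moved at most once, so the sets of relators converge to a set
$R$. The set reached after stage $n$ differs from $R$ only in relators of
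level at least $3n/4-1$. By the upper bound in (\ref{estep}), $e_k(R,x_k)$ is
the limit of the values $e_k$. This limit is $0$ since $\theta_k<0$, and the
proof is complete.
\end{proof}

\section{Remarks}
\begin{itemize}
\item
If the procedure in Lemma \ref{lgreedy} is stopped after finitely many steps,
the resulting group is finitely presented. The estimate in Corollary
\ref{cstep} is uniform in $x$, so the corresponding critical values converge
to the target. Hence the critical values of $d$-regular Cayley graphs of
finitely presented groups are dense in the interval of Theorem \ref{t11}.
\item
The free factors in our construction allow us to study $H_R$ at a parameter
well below its own critical value, where Lemma \ref{lcover} applies. A cubic
graph leaves no room for such a factor. Conjecture \ref{c14} seems to require
a lower bound, in the spirit of that lemma, which stays sharp up to the
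critical point.
\item
The constants $\delta$ and $x_0$ given by the proofs are very small. By
\cite{PS} the best possible $x_0$ is smaller than $1$, and it would be
interesting to locate the first gap in each of the three sets of critical
values.
\item
All the groups constructed here have infinitely many ends. We do not know
whether the critical values of Cayley graphs of amenable groups contain an
interval.
\end{itemize}

\end{document}
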